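\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}

\title[Rigidity of bands and open incomplete manifolds]{A short proof of rigidity for Riemannian bands and open incomplete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

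\begin{document}

\begin{abstract}
Hirsch, Kazaras, Khuri, and Zhang proved sharp and rigid comparison theorems for bands and for open, possibly incomplete, manifolds under lower bounds on Ricci, $2$-Ricci, or scalar curvature. We obtain all four of their main theorems from one short argument. An explicit conformal deformation shows that, on an extremal manifold, the relevant distance function cannot be flattened near any point. Hence there is no cut locus, and the metric is found by ordinary differential equations. The Ricci curvature theorem needs only the second variation of length. The other three use, in addition, the existence of a single $\mu$-bubble.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sharp width inequality often follows from one application of a second variation formula. The case of equality tends to be much harder. This is especially so on an incomplete manifold, where nothing is known about the ends and the natural variational problem need not have a solution.

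Hirsch--Kazaras--Khuri--Zhang \cite{HKKZ} deal with this by solving a nonlinear elliptic equation on an exhaustion by compact bands. They prove an integral inequality for each curvature condition, and extract a nonconstant limit of rescaled solutions. The $\mu$-bubble proofs of related results \cite{Zhu,HLS,ChaiSun} construct a limit of approximate minimizers, foliate a neighborhood of it by the implicit function theorem, and then continue the foliation. The spinorial proof in \cite{BBHW} uses an index theorem for manifolds with boundary and a limit of spinors.

We show that, for the four main theorems of \cite{HKKZ}, no limiting object has to be constructed. The second variation is used only to rule out a \emph{strict} inequality on a \emph{compact} band. From there the proof takes three steps.
\begin{enumerate}
\item If the corresponding weak inequality is strict at one point, an explicit deformation makes it strict everywhere. So it is nowhere strict.
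\item This applies to every $1$-Lipschitz function with the right behavior at the ends or the boundary. A distance function can be made constant near a point where its geodesics stop minimizing, and this would create strictness. So there is no such point, and $g=dt^2+g_t$ globally.
\item Sturm comparison along the $t$-lines determines $g_t$.
\end{enumerate}
The scalar curvature theorem needs only the first step. We use no compactness theorem for solutions or surfaces, no foliation by surfaces of prescribed mean curvature, and no index theory. For the Ricci curvature theorem we use no elliptic theory at all, not even the maximum principle.

Several ingredients are borrowed. The $\mu$-bubble computations in Lemma \ref{l:strict} are due to Gromov \cite{Gromov} and Zhu \cite{Zhu}. The deformation in Lemma \ref{l:spread} is a version of Ehrlich's \cite{Ehrlich}, which Liu \cite{Liu} used to force a limiting minimal surface through a given point; see \cite{APX,ALS} for related arguments in splitting theorems. Deducing rigidity by deforming to a strict inequality is classical for scalar curvature \cite{Kazdan}, and is combined with $\mu$-bubbles in \cite{Gromov,CRZ}. The stretching of the height function in Proposition \ref{p:noslack} follows \cite[Section 3]{Zhu}. The step that, as far as we know, is new in this setting is the second. It is akin to Aronsson's description of the set where Lipschitz extensions are unique \cite{Aronsson}.

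As in \cite{HKKZ}, ambient manifolds are smooth, connected, and oriented. Hypersurfaces may be disconnected.

\section{Statement of Results}

The four statements below are the Main Theorems of \cite{HKKZ}, in their original order and generality. We do not treat the other results of that paper, such as its quantitative integral inequalities.

\subsection{Ricci curvature}

Let $M$ be open, that is, noncompact and without boundary. A closed hypersurface $\Sigma$ \emph{separates the ends of $M$ into $E_-$ and $E_+$} if $M$ is the union of two closed noncompact regions $M_\pm$ with common boundary $\Sigma=M_-\cap M_+$, and $E_\pm$ is the set of ends lying in $M_\pm$. The distance $d(\Sigma,E_\pm)\in(0,\infty]$ is the infimal length of a path that starts on $\Sigma$ and diverges in $M_\pm$. Completeness is never assumed.

\begin{maintheorem}\label{t:A}
Let $(M^n,g)$, $n\ge3$, be open with $\Ric\ge(n-1)g$, and let $\Sigma$ separate its ends into $E_-$ and $E_+$. Then
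\[
d(\Sigma,E_-)+d(\Sigma,E_+)\le\pi .
\]
In the case of equality, $(M,g)$ is isometric to $\big((-\frac\pi2,\frac\pi2)\times\Sigma,\ dt^2+\cos^2t\;g_\Sigma\big)$ for a metric $g_\Sigma$ with $\Ric_\Sigma\ge(n-2)g_\Sigma$.
\end{maintheorem}

Applied to a closed manifold with two points removed, this gives the theorems of Bonnet--Myers and Cheng \cite{Cheng}. The analogue for compact bands is due to Croke--Kleiner \cite{CK}.

\subsection{$2$-Ricci curvature in dimension three}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the Ricci tensor. The \emph{$2$-Ricci curvature} is $\lambda_1+\lambda_2$. A \emph{band} is a compact manifold whose boundary components are divided into two nonempty groups $\partial_\pm M$. The mean curvature $H$ of a boundary is taken with respect to the outward normal, so that Euclidean balls have $H>0$. A \emph{spherical class} is a nonzero element of $H_2(M;\Z)$ represented by an embedded sphere. For $\Upsilon\in[0,1]$ define $g_\Upsilon=dt^2+\phi_\Upsilon^2dx^2+\psi_\Upsilon^2dy^2$ on $(-\frac\pi4,\frac\pi4)\times\R^2$ by
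\begin{equation}\label{e:model}
\phi_\Upsilon=2^{\frac{1-\Upsilon}2}\cos^{1-\Upsilon}(t+\tfrac\pi4)\cos^{\frac\Upsilon2}(2t),\qquad
\psi_\Upsilon=2^{\frac{1-\Upsilon}2}\sin^{1-\Upsilon}(t+\tfrac\pi4)\cos^{\frac\Upsilon2}(2t).
\end{equation}

\begin{maintheorem}\label{t:B}
Let $(M^3,g)$ be a band without spherical classes and with $2$-Ricci curvature at least $4$. Put $H_0=-\min_{\partial M}H$. Then $H_0>0$ and
\[
w:=d(\partial_-M,\partial_+M)\le\arctan(H_0/2).
\]
If equality holds and $\Ric\ge2g$, then the universal cover of $(M,g)$ is isometric to $([-\frac w2,\frac w2]\times\R^2,g_\Upsilon)$ for some $\Upsilon\in[0,1]$.
\end{maintheorem}

\begin{maintheorem}\label{t:C}
Let $(M^3,g)$ be open, without spherical classes, and with $2$-Ricci curvature at least $4$. Let $\Sigma$ separate its ends into $E_-$ and $E_+$. Then
\[
d(\Sigma,E_-)+d(\Sigma,E_+)\le\frac\pi2 .
\]
If equality holds and $\Ric\ge2g$, then the universal cover of $(M,g)$ is isometric to $((-\frac\pi4,\frac\pi4)\times\R^2,g_\Upsilon)$ for some $\Upsilon\in[0,1]$.
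\end{maintheorem}

These two results grew out of Zhu's width estimates \cite{Zhu} under sectional and Ricci curvature bounds.

\subsection{Scalar curvature in dimension three}

\begin{maintheorem}\label{t:D}
Let $g\ge g_{S^3}$ be a metric on the complement of two antipodal points in the unit sphere $S^3$. Then its scalar curvature satisfies $R\le6$ somewhere. If $R\ge6$ everywhere, then $g=g_{S^3}$.
\end{maintheorem}

Gromov outlined a $\mu$-bubble argument for this statement \cite[Sections 5.5 and 5.7]{Gromov}, and Hu--Liu--Shi \cite{HLS} gave a detailed one. B\"ar--Brendle--Hanke--Wang \cite{BBHW} proved it in all dimensions $n\geq 3$ with spinors.

\section{Preliminaries}

\subsection{Three curvature conditions}

We treat three cases together. In case (I), $M$ has any dimension $n\ge3$. In case (II), $M$ is a $3$-manifold without spherical classes. In case (III), $M=(-\frac\pi2,\frac\pi2)\times S^2$, and $\omega$ is the pullback of the area form of the unit sphere $S^2$. Each case comes with a continuous curvature function $\kappa=\kappa(g)$, constants $a$ and $L$, and functions $\eta$ and $\kappa_0$ on $(-L,L)$:
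\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&\kappa(g)&a&L&\eta(t)&\kappa_0(t)\\ \hline
\text{(I)}&\lambda_1&1/(n-1)&\pi/2&-(n-1)\tan t&n-1\\
\text{(II)}&\lambda_1+\lambda_2&1&\pi/4&-2\tan2t&4\\
\text{(III)}&\frac12R-|\omega|_g&3/4&\pi/2&-2\tan t&3-\sec^2t
\end{array}
\]
Here $\eta$ is the mean curvature of the slices of the model space. It is odd, $\eta'\le-1$, and $\eta\to-\infty$ as $t\to L$. The function $\kappa_0=-\eta'-a\eta^2$ is even and nonincreasing in $|t|$. For a smooth function $h$ set
\[
Q(g,h)=\kappa(g)+ah^2-|dh|_g .
\]
If $\rho$ is smooth and $|\rho|<L$, then
\begin{equation}\label{e:Q}
Q(g,\eta\circ\rho)=\kappa(g)-\kappa_0(\rho)+|\eta'(\rho)|\,(1-|d\rho|_g).
\end{equation}

For a hypersurface with unit normal $\nu$ we write $A=\nabla\nu$ for the shape operator, $H$ for its trace, and $A^\circ$ for its traceless part. For a surface with Gauss curvature $K$ in a $3$-manifold, the Gauss equation has the two forms
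\begin{equation}\label{e:Gauss}
\Ric(\nu,\nu)+|A|^2=R-\Ric(\nu,\nu)+H^2-2K=\tfrac12(R+H^2+|A|^2)-K .
\end{equation}
Note that $R-\Ric(\nu,\nu)\ge\lambda_1+\lambda_2$.

\subsection{The strict inequality}

In cases (II) and (III) we use the standard existence theorem for $\mu$-bubbles, which has no curvature hypothesis in the interior. See \cite[Section 5.1]{Gromov} and \cite[Proposition 2.1]{Zhu}, or \cite[Section 2.1]{HLS} for this formulation.

\begin{theorem}\label{t:bubble}
Let $(W^3,g)$ be a band, and let $h\in C^\infty(W)$ satisfy $H>\pm h$ on $\partial_\pm W$. Among sets $\Omega$ of finite perimeter that contain a neighborhood of $\partial_-W$ and avoid a neighborhood of $\partial_+W$, the functional $\operatorname{Area}(\partial\Omega\cap\Int W)-\int_\Omega h$ has a minimizer for which $\partial\Omega\cap\Int W$ is a smooth closed embedded surface.
\end{theorem}

\begin{lemma}\label{l:strict}
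In any of the three cases, let $W\subset M$ be a band of codimension zero with $[\partial_-W]\ne0$ in $H_{n-1}(M;\Z)$. There is no pair of a metric $g$ and a smooth function $h$ with $Q(g,h)>0$ on $W$ and $H>\pm h$ on $\partial_\pm W$.
\end{lemma}

\begin{proof}
Suppose there is such a pair. In case (I), let $\gamma:[0,w]\to W$ be a shortest unit speed path from $\partial_-W$ to $\partial_+W$, and regard $h$ as a function along $\gamma$. The function $f=\exp(a\int_0^th)$ satisfies $(n-1)f'^2=(hf^2)'-(h'+ah^2)f^2$. Sum the second variation of length over the fields $fe_i$, where $e_1,\dots,e_{n-1}$ is a parallel orthonormal frame normal to $\gamma$. This gives the contradiction
\begin{align*}
0&\le\int_0^w\big((n-1)f'^2-\Ric(\gamma',\gamma')f^2\big)dt-(Hf^2)(0)-(Hf^2)(w)\\
&\le-\int_0^wQf^2\,dt-\big((H+h)f^2\big)(0)-\big((H-h)f^2\big)(w)<0 .
\end{align*}

In the other cases, the surface from Theorem \ref{t:bubble} is homologous to $\partial_-W$, so it has a component $S$ that is nonzero in $H_2(M;\Z)$. The first variation gives $H=h$ on $S$. The second variation with unit normal speed gives
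\[
0\ge\int_S\big(\Ric(\nu,\nu)+|A|^2+\nu(h)\big).
\]
In case (II), $S$ is not a sphere, and by \eqref{e:Gauss} the integral is at least $\int_SQ-4\pi\chi(S)>0$. In case (III), we have $\int_S|\omega|_g\ge|\int_S\omega|\ge4\pi$. By \eqref{e:Gauss} and $|A|^2\ge\frac12H^2$, the integral is at least $\int_S(Q+|\omega|_g)-2\pi\chi(S)>0$. Both are contradictions.
\end{proof}

\subsection{A conformal deformation}

The next lemma raises the curvature on a given compact set, at a cost confined to a small open set $B$.

\begin{lemma}\label{l:spread}
Let $B\subset U\subset\Int M$ be open and let $\cK\subset U$ be compact. Suppose each component of $U$ that meets $\cK$ also meets $B$. Given a continuous function $\Lambda\ge0$ on $U$, there is a nonnegative $v\in C_c^\infty(U)$, positive on $\cK$, such that for all small $\varepsilon>0$
\[
\kappa\big((1+\varepsilon v)^{-2}g\big)\ge\kappa(g)+\varepsilon\Lambda v\qquad\text{on }U\setminus B .
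\]
\end{lemma}

\begin{proof}
Put $\Lambda'=\Lambda+3|\kappa(g)|$. We first find $v$ with
\begin{equation}\label{e:T}
Tv:=(n-2)\nabla^2v+(\Delta v)g\ \ge\ (\Lambda'v+|dv|)\,g\qquad\text{on }U\setminus B .
\end{equation}
Every point of $\cK$ lies inside a closed coordinate ball $\{|z|\le1\}\subset U$ whose center is in $B$: thicken an arc from the point to $B$. Let $s=1-|z|^2$, and let $v=e^{-k/s}$ inside the ball and $v=0$ elsewhere. With $m=k^2s^{-4}v$ we have
\[
v=\frac{ms^4}{k^2},\qquad dv=\frac{ms^2}k\,ds,\qquad
\nabla^2v=m\Big(ds\otimes ds-\frac{2s}k\,ds\otimes ds+\frac{s^2}k\nabla^2s\Big).
\]
Hence $Tv-(\Lambda'v+|dv|)g\ge m(|ds|^2-C/k)g$ in the ball, with $C$ independent of $k\geq1$. Outside $B$ the function $|ds|$ has a positive lower bound, so \eqref{e:T} holds for large $k$. It is preserved under sums, and a finite sum of such functions is positive on $\cK$.

Now let $u=1+\varepsilon v$ and $\tilde g=u^{-2}g$, where $\varepsilon v\le1$ and $(n-1)\varepsilon|dv|\le1$. The conformal change formula and \eqref{e:T} give, on $U\setminus B$,
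\[
u^2\Ric_{\tilde g}=u^2\Ric_g+\varepsilon u\,Tv-(n-1)\varepsilon^2|dv|^2g\ \ge\ u^2\Ric_g+\varepsilon\Lambda'v\,g .
\]
The eigenvalues of the left side with respect to $g$ are the Ricci eigenvalues of $\tilde g$. Also $|\omega|_{\tilde g}=u^2|\omega|_g$. So $\kappa(\tilde g)\ge u^2\kappa(g)+\varepsilon\Lambda'v$ in each case, and the claim follows from $0\le u^2-1\le3\varepsilon v$.
\end{proof}

\subsection{Sturm comparison}

\begin{lemma}\label{l:Sturm}
Let $k=\pi/(2L)$, and let $y>0$ satisfy $y''+k^2y\le0$ on an interval $I$. Assume either that $I=(-L,L)$, or that $I=[-l,l]$ with $0<l<L$ and $\pm(y'/y)(\pm l)\ge-k\tan kl$. Then $y=y(0)\cos kt$.
\end{lemma}

\begin{proof}
The function $Z=y'\cos kt+ky\sin kt$ is nonincreasing, and $(y/\cos kt)'=Z/\cos^2kt$. If $I=(-L,L)$, a negative value of $Z$ would force $y/\cos kt\to-\infty$ as $t\to L$, and a positive value would force the same as $t\to-L$. If $I=[-l,l]$, then $Z(-l)\le0\le Z(l)$. Either way $Z\equiv0$.
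\end{proof}

\section{Height Functions and Product Structure}

\subsection{No slack}

\begin{definition}
A \emph{height function} is a $1$-Lipschitz function $r:M\to[-l,l]$ such that $\kappa\ge\kappa_0(r)$ wherever $|r|<L$, and one of the following holds:
\begin{enumerate}
\item $M=M_-\cup M_+$ is open, $l=L$, and $r\to\pm L$ at infinity in $M_\pm$;
\item $M$ is a band, $0<l<L$, $r=\pm l$ on $\partial_\pm M$, and $H\ge\eta(l)$ on $\partial M$.
\end{enumerate}
We write $U=\{|r|<l\}\subset\Int M$ and $\cK=\{|r|\le l/2\}$. A point $p\in U$ is \emph{slack} if $\kappa(p)>\kappa_0(r(p))$, or if $r$ has Lipschitz constant less than $1$ near $p$.
\end{definition}

The set $\cK$ is compact, so it meets only finitely many components of $U$.

\begin{proposition}\label{p:noslack}
For every height function, some component of $U$ that meets $\cK$ contains no slack point.
\end{proposition}

\begin{proof}
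Suppose not. Choose a slack point in each component that meets $\cK$, and let $B\Subset U$ be a union of small balls about these points. For some $c\in(0,1)$, the closure of each ball has a neighborhood on which either $\kappa\ge\kappa_0(r)+c$ or $r$ is $(1-c)$-Lipschitz. Apply Lemma \ref{l:spread} with $\Lambda=|\eta'(r)|+1$, and put $\tilde g=(1+\varepsilon v)^{-2}g$.

Next we stretch $r$. For small $\tau>0$, let $\sigma$ be the odd function on $[-l,l]$ with
\[
\sigma(t)=\min\{(1+6\tau)t,\ (1-\tau)t+3\tau l,\ (1+\tau)l\}\qquad\text{for }t\ge0 .
\]
Then $|\sigma(t)-t|\le3\tau l$. For $t\ge3l/7$, its slope is at most $1-\tau$ and $\sigma(t)\ge t+\tau l$. It is constant near $t=l$, so $\sigma\circ r$ is locally constant outside a compact subset of $U$. Mollify $\sigma\circ r$ in charts with a partition of unity, which changes values and local Lipschitz bounds by arbitrarily small amounts (see \cite{GW}). We obtain a smooth function $\rho$ on $M$ with the following properties, where norms refer to $g$:
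\begin{enumerate}
\item[(i)] $|\rho-r|\le4\tau l$ and $|d\rho|\le1+7\tau$ everywhere, and $|d\rho|\le1-c+7\tau$ on those balls of $B$ near which $r$ is $(1-c)$-Lipschitz;
\item[(ii)] $|\rho|>|r|$ and $|d\rho|<1$ outside $\cK$;
\item[(iii)] $\pm\rho>l$ on $\partial_\pm M$ if $M$ is a band, and near infinity in $M_\pm$ if $M$ is open.
\end{enumerate}
These hold with room to spare. By Sard's theorem we may therefore add a small constant to make $\pm L$ regular values of $\rho$.

Let $h=\eta\circ\rho$ on $D=\{|\rho|<L\}$. By (ii), $|r|<L$ on $D$. We claim that $Q(\tilde g,h)>0$ on $D$ if first $\varepsilon$ and then $\tau$ is chosen small. On $B$, \eqref{e:Q} and (i) give $Q(\tilde g,h)\ge c-O(\varepsilon+\tau)$. On $D\setminus B$, since $|d\rho|_{\tilde g}=(1+\varepsilon v)|d\rho|$, we have
\[
Q(\tilde g,h)\ge\big(\kappa_0(r)-\kappa_0(\rho)\big)+|\eta'(\rho)|\big(1-|d\rho|\big)+\varepsilon v\big(\Lambda-|\eta'(\rho)||d\rho|\big),
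\]
where the last term is zero off the support of $v$. This support is a fixed compact subset of $U$, so by (i) the last term is at least $\varepsilon v/2$ for small $\tau$. Outside $\cK$, the first term is nonnegative and the second is positive, by (ii). On $\cK$, the first two terms are at least $-O(\tau)$, while $\min_\cK v>0$. This proves the claim.

If $M$ is a band, then $D=M$ for small $\tau$, and $\tilde g=g$ near $\partial M$. By (iii), $H\ge\eta(l)>\pm h$ on $\partial_\pm M$. An arc from $\partial_-M$ to $\partial_+M$ shows that $[\partial_-M]\ne0$. This contradicts Lemma \ref{l:strict}.

If $M$ is open, then $\{|\rho|\le L\}$ is compact by (iii). As $t\uparrow L$, the hypersurfaces $\{\rho=\pm t\}$ are smooth with bounded mean curvature, while $\pm h=\eta(t)\to-\infty$ on them. Fix $t$ so close to $L$ that $H_{\tilde g}>\pm h$ there. A path from $E_-$ to $E_+$ has intersection number $\pm1$ with $\{\rho=-t\}$. Hence some component $W$ of $\{|\rho|\le t\}$ has $[\partial_-W]\ne0$, where $\partial_\pm W=W\cap\{\rho=\pm t\}$. In particular both $\partial_\pm W$ are nonempty, and Lemma \ref{l:strict} again gives a contradiction.
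\end{proof}

\subsection{No cut locus}

In cases (I) and (II) the function $\kappa_0$ is constant, so the curvature hypothesis does not involve $r$. We are then free to modify $r$. Call a unit speed geodesic $\gamma:(-l,l)\to M$ \emph{vertical} if $r(\gamma(t))=t$ for all $t$.

\begin{proposition}\label{p:vertical}
In case \textup{(I)} or \textup{(II)}, suppose that $\kappa\ge\kappa_0$ on $M$, and let $r$ be a height function. Then $U=\Int M$, and each interior point lies on exactly one vertical geodesic.
\end{proposition}

\begin{proof}
Say that $r$ \emph{ascends} at $p\in\Int M$ if there are points $q\ne p$ arbitrarily near $p$ with $r(q)=r(p)+d(p,q)$. Say that it \emph{descends} at $p$ if $-r$ ascends there.

Suppose that $r(p)>-l$ and $r$ does not ascend at $p$. For small $\delta>0$ and then small $\epsilon>0$, we have $r\le r(p)+\delta-2\epsilon$ on the compact sphere $\partial B_\delta(p)$. Inside $B_\delta(p)$, replace $r$ by
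\[
\min\big\{r,\ r(p)-\epsilon+\max\{d(p,\cdot)-\epsilon,\,0\}\big\}.
\]
This agrees with $r$ on $\partial B_\delta(p)$ and equals the constant $r(p)-\epsilon$ on $B_\epsilon(p)$. All altered values lie in $(-l,l)$. So the result is a height function, its set $U$ contains the old one together with $p$, and $p$ is slack. We call this \emph{flattening} at $p$. Symmetrically, we can flatten at $p$ if $r(p)<l$ and $r$ does not descend at $p$. In particular we can flatten at every interior point with $|r(p)|=l$, and for small $\delta$ this leaves $\cK$ unchanged.

Suppose $U\ne\Int M$. As $\Int M$ is connected, each component of $U$ that meets $\cK$ has a boundary point in $\Int M$, and $|r|=l$ there. Choose one for each such component, and flatten at these finitely many points in disjoint balls. Every component of the new set $U$ that meets $\cK$ now contains a slack point, contrary to Proposition \ref{p:noslack}. Thus $U=\Int M$. Since this set is connected, the same proposition shows that no flattening is possible anywhere. So $r$ ascends and descends at every interior point.

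Given $p\in\Int M$, take nearby points $q_\pm\neq p$ with $r(q_\pm)=r(p)\pm d(p,q_\pm)$. Then
\[
d(q_-,q_+)\ge r(q_+)-r(q_-)=d(q_-,p)+d(p,q_+).
\]
So the broken geodesic $q_-pq_+$ has no corner, and $r$ increases along it at unit rate. This holds for every choice of $q_-$ and $q_+$. Hence the direction at $p$ is unique, and any such segment that reaches $p$ continues beyond it. The sets $\{|r|\le t\}$, $t<l$, are compact in $\Int M$, so the maximal segment is defined on all of $(-l,l)$.
\end{proof}

\begin{corollary}\label{c:product}
The inequalities in Main Theorems \ref{t:A}, \ref{t:B}, and \ref{t:C} hold. In the case of equality,
\begin{equation}\label{e:product}
(M,g)\cong(I\times\Sigma,\ dt^2+g_t).
\end{equation}
Here $I=(-L,L)$ if $M$ is open, while $I=[-\frac w2,\frac w2]$ and $\Sigma=\partial_-M$ if $M$ is a band.
\end{corollary}

\begin{proof}
Let $M$ be open, and suppose $d(\Sigma,E_-)+d(\Sigma,E_+)\ge2L$. Choose $0<s_\pm\le d(\Sigma,E_\pm)$ with $s_-+s_+=2L$, and put
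\[
t_0=s_--L=L-s_+,\qquad r=t_0\pm\min\{d(\cdot,\Sigma),s_\pm\}\quad\text{on }M_\pm .
\]
By Lemma \ref{l:compact}, $r$ is a height function. Proposition \ref{p:vertical} gives $|r|<L$ on $M$, so vertical geodesics diverge at both ends. Hence $d(\Sigma,E_\pm)\le s_\pm$, and the two distances sum to exactly $2L$.

Let $M$ be a band as in Main Theorem \ref{t:B}, and suppose $w\ge\arctan(H_0/2)$. Take any $l\in(0,\frac\pi4)$ with $\arctan(H_0/2)\le2l\le w$, and put $t_0=-l$. Then $H\ge-H_0\ge\eta(l)$ on $\partial M$, so $r=\min\{d(\cdot,\Sigma)-l,\ l\}$ is a height function. Since $|r|<l$ in the interior, vertical geodesics run from $\partial_-M$ to $\partial_+M$. Thus $w=2l$ for every admissible $l$, which forces $w=\arctan(H_0/2)$. This proves the width inequality, and $H_0>0$ follows from $w>0$.

In both situations $r-t_0$ is the signed distance to $\Sigma$, and each vertical geodesic realizes this distance along its whole length. It is therefore normal to $\Sigma$ and has no focal point for $|t|<l$. Every normal geodesic is vertical, as one sees from the vertical geodesic through one of its points near $\Sigma$. Hence $(t,x)\mapsto\exp_x((t-t_0)\nu)$ is a bijective local diffeomorphism $(-l,l)\times\Sigma\to\Int M$, and the Gauss lemma gives \eqref{e:product} in the interior. For a band we also have $r=l-d(\cdot,\partial_+M)$. So $r$ is smooth with unit gradient up to both boundaries, and \eqref{e:product} extends to them.
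\end{proof}

\begin{remark}
The identity $U=\Int M$ has content. Remove from the round $S^3$ one circle of the Hopf link and one point of the other circle. The result has two ends at distance $\pi/2$, and it properly contains a quotient of the model $g_\Upsilon$ with $\Upsilon=0$. Main Theorem \ref{t:C} excludes it only because a small sphere about the puncture is a spherical class.
\end{remark}

\section{Open Manifolds with Positive Ricci Curvature}

For a metric of the form \eqref{e:product}, let $\nu=\partial_t$, and let $A$ and $H$ refer to the slices $\Sigma_t=\{t\}\times\Sigma$. Write $d\mu_t=J\,d\mu_0$ for their volume elements. With a prime denoting $\partial_t$,
\begin{equation}\label{e:evolution}
g_t'=2g_t(A\,\cdot,\cdot),\qquad J'=HJ,\qquad H'=-|A|^2-\Ric(\nu,\nu).
\end{equation}

\begin{proof}[Proof of Main Theorem \ref{t:A}]
By Corollary \ref{c:product}, it remains to identify $g_t$ in the case of equality. Along each vertical geodesic, $y=J^{1/(n-1)}$ satisfies
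\[
y''=-\frac{\Ric(\nu,\nu)+|A^\circ|^2}{n-1}\,y\le-y\qquad\text{on }(-\tfrac\pi2,\tfrac\pi2).
\]
Lemma \ref{l:Sturm} gives $y=\cos t$, and hence $A^\circ=0$. So $A=-\tan t\cdot\mathrm{Id}$ and $g_t=\cos^2t\;g_\Sigma$, where $g_\Sigma$ is the metric of $\Sigma_0$. This slice is totally geodesic, and planes containing $\nu$ have curvature $1$. The Gauss equation gives $\Ric_\Sigma=\Ric|_{T\Sigma_0}-g_\Sigma\ge(n-2)g_\Sigma$.
\end{proof}

\section{The Doubly Punctured Sphere}

\begin{proof}[Proof of Main Theorem \ref{t:D}]
The first assertion follows from the second, so assume $R\ge6$. Write the punctured sphere as in case (III), with $g_{S^3}=dt^2+\cos^2t\;g_{S^2}$ and $M_\pm=\{\pm t\ge0\}$. At any point, choose a $g_{S^3}$-orthonormal coframe $dt,\alpha,\beta$ with $\omega=\sec^2t\;\alpha\wedge\beta$. Since $g\ge g_{S^3}$,
\[
|dt|_g\le1,\qquad|\omega|_g\le\sec^2t\;|\alpha|_g|\beta|_g\le\sec^2t .
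\]
Thus $\kappa\ge\kappa_0(t)$, and $r=t$ is a height function with $U=M$ connected. By Proposition \ref{p:noslack} no point is slack, which forces $|dt|_g=|\alpha|_g=|\beta|_g=1$. The nonnegative form $g_{S^3}^{-1}-g^{-1}$ on $T^*M$ therefore has zero trace, so it vanishes.
\end{proof}

\section{Rigidity for Positive 2-Ricci Curvature}

\begin{proof}[Proof of Main Theorems \ref{t:B} and \ref{t:C}]
By Corollary \ref{c:product}, we may assume that equality holds, that $\Ric\ge2g$, and that $g$ has the form \eqref{e:product}. The surface $\Sigma$ is connected and homologically nontrivial, so it is not a sphere and $\chi(\Sigma)\le0$. From \eqref{e:Gauss} and \eqref{e:evolution},
\begin{equation}\label{e:J}
J''+4J=2KJ-\big(R-\Ric(\nu,\nu)-4\big)J .
\end{equation}
For a band, $\pm J'/J\ge-H_0=-2\tan w$ at $t=\pm w/2$. So the endpoint conditions of Lemma \ref{l:Sturm}, with $k=2$, hold for each function $J(\cdot,x)$ and also for the area $|\Sigma_t|=\int_\Sigma J\,d\mu_0$.

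Integrating \eqref{e:J} gives
\[
|\Sigma_t|''+4|\Sigma_t|=4\pi\chi(\Sigma)-\int_{\Sigma_t}\big(R-\Ric(\nu,\nu)-4\big)\le0 .
\]
By Lemma \ref{l:Sturm} this is an equality. Hence $\Sigma$ is a torus and $R-\Ric(\nu,\nu)=4$. The nonnegative form $\Ric-2g$ then has zero trace on $T\Sigma_t$, so $T\Sigma_t$ lies in its kernel:
\begin{equation}\label{e:Ric}
\Ric(X,\cdot)=2g(X,\cdot)\qquad\text{for all }X\in T\Sigma_t .
\end{equation}
In particular $\Ric(X,\nu)=0$, and the Codazzi equation on $\Sigma_t$ reads $\Div A=dH$.

Since $g_t'=2A$, the first variation formula for scalar curvature on a surface gives
\[
(K\,d\mu_t)'=\Div(\Div A-dH)\,d\mu_t=0 .
\]
So $KJ=K(0,x)$ does not depend on $t$, and \eqref{e:J} becomes $J''+4J=2K(0,x)$. At any $x$ with $K(0,x)\le0$, Lemma \ref{l:Sturm} gives $J=\cos2t$, and thus $K(0,x)=0$. Therefore $K(0,\cdot)\ge0$, and it vanishes identically by Gauss--Bonnet. It follows that $\Sigma_0$ is flat, and that $J=\cos2t$ and $H=-2\tan2t$ everywhere.

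On $\Sigma_0$ the shape operator $A_0$ is now traceless and divergence free. We apply Hopf's classical argument; compare \cite[Section 3]{Zhu}. In Euclidean coordinates $(x,y)$ on the universal cover of $\Sigma_0$, the function $(A_0)_{xx}-i(A_0)_{xy}$ is holomorphic and bounded, hence constant. After a rotation, $A_0=\operatorname{diag}(-b,b)$ for a constant $b\ge0$.

By \eqref{e:Ric}, for unit $X\in T\Sigma_t$ the sectional curvature of the plane $X\wedge\nu$ is $2$ minus that of the plane $T\Sigma_t$. It is thus independent of $X$. The Riccati equation then says that $A'+A^2$ is a multiple of the identity, and its traceless part is $(A^\circ)'+HA^\circ=0$. Hence $A^\circ=A_0/J$, that is,
\[
A=\operatorname{diag}\big(-\tan2t-b\sec2t,\ -\tan2t+b\sec2t\big).
\]
Now $2\le\Ric(\nu,\nu)=-H'-|A|^2=2+2(1-b^2)\sec^22t$, so $\Upsilon:=1-b$ lies in $[0,1]$. Recall that $\tan(t+\frac\pi4)=\sec2t+\tan2t$ and $\cot(t+\frac\pi4)=\sec2t-\tan2t$. By \eqref{e:model}, the diagonal entries of $A$ are therefore $\phi_\Upsilon'/\phi_\Upsilon$ and $\psi_\Upsilon'/\psi_\Upsilon$. As $\phi_\Upsilon(0)=\psi_\Upsilon(0)=1$, integrating the first equation in \eqref{e:evolution} shows that $g$ lifts to $g_\Upsilon$ on $I\times\R^2$.
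\end{proof}

\appendix

\section{Distance to the Ends}

The following fact is a one-sided version of a lemma in \cite[Appendix C]{HKKZ}. We prove it by the usual Hopf--Rinow argument for length spaces.

\begin{lemma}\label{l:compact}
If $0\le s<d(\Sigma,E_\pm)$, then $V_s=\{x\in M_\pm:d(x,\Sigma)\le s\}$ is compact.
\end{lemma}

\begin{proof}
A path from a point of $M_\pm$ stays in $M_\pm$ until it first meets $\Sigma$. So $V_{s+\delta}$ lies in the $2\delta$-neighborhood of $V_s$ for all $s\ge0$ and $\delta>0$. The set $V_0=\Sigma$ is compact. Let $s_0$ be the supremum of those $s$ for which $V_s$ is compact, and suppose $s_0<d(\Sigma,E_\pm)$.

The closed set $V_{s_0}$ is totally bounded, by the first observation. If it is not compact, it contains a Cauchy sequence with no limit in $M$. Given $\delta>0$, join consecutive terms of a suitable subsequence to form a path of length less than $\delta$. This path starts in $V_{s_0}$ and diverges in $M_\pm$. Hence $d(\Sigma,E_\pm)\le s_0+2\delta$ for every $\delta>0$, which is false. So $V_{s_0}$ is compact. By local compactness, its closed $2\delta$-neighborhood is compact for small $\delta$. Then $V_{s_0+\delta}$ is compact, contrary to the choice of $s_0$.
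\end{proof}

\end{document}
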